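\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\A}{\mathbb{A}_{\varphi}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of the representation formula]{A short proof of the representation formula for weakly coupled systems of Hamilton-Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the theorem of Jin, Wang and Yan that a weakly coupled system of Hamilton-Jacobi equations with continuous initial data has a unique viscosity solution, given by an implicit Lax-Oleinik formula. The proof uses no minimizing curves, no Lipschitz estimates and no approximation of the equation or the data. The Hamiltonians need not be smooth or strictly convex. We also deduce the regularizing effect found by the same authors from one application of Gronwall's inequality.
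\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Let $M=\mathbb{T}^n$ be the flat torus and let $\varphi\in C(M,\R^m)$. This note concerns the Cauchy problem
\begin{equation}\label{HJs}
\begin{cases}
\partial_t u_i+H_i(x,\partial_x u_i,\bu)=0, & (x,t)\in M\times(0,\infty),\quad 1\le i\le m,\\
\bu(x,0)=\varphi(x), & x\in M,
\end{cases}
\end{equation}
for a continuous unknown $\bu=(u_1,\dots,u_m)$. The Hamiltonians are continuous, convex and superlinear in $p$, and Lipschitz in $\bu$; these are the conditions (H1)-(H3) of Section \ref{ass}.

For monotone couplings, well-posedness goes back to \cite{EL,IK}. Variational descriptions of the solution were given for linear monotone couplings in \cite{DSZ,Z} and for cooperative systems in \cite{CZZ}. Jin, Wang and Yan \cite[Theorem 1.1]{JWY} proved the following result without any monotonicity, for Hamiltonians that are in addition $C^2$ and strictly convex in $p$.

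\begin{theorem}\label{main}
Assume (H1)-(H3), and let $L_i$ be the convex dual of $H_i$. For every $\varphi\in C(M,\R^m)$, problem \eqref{HJs} has exactly one viscosity solution $\bu\in C(M\times[0,\infty),\R^m)$. For $1\le i\le m$ it satisfies
\begin{equation}\label{formula}
u_i(x,t)=\inf_{\gamma(t)=x}\bigg\{\varphi_i(\gamma(0))+\int_0^tL_i\big(\gamma(s),\dot\gamma(s),\bu(\gamma(s),s)\big)\,ds\bigg\},
\end{equation}
where $\gamma:[0,t]\to M$ ranges over absolutely continuous curves. No other continuous function satisfies \eqref{formula}.
\end{theorem}

As in \cite{JWY}, we freeze the last argument of $H_i$ and use a fixed point. The difficulty is then to identify the value function with the unique solution of a scalar equation whose Hamiltonian is merely continuous in $(x,t)$. The earlier proofs that we know reach this identification through Lipschitz solutions.
\begin{itemize}
\item In \cite{JWY} the frozen function is smoothed and the resulting Hamiltonian flow is shown to be complete. Tonelli's theorem and the regularity theory of \cite{Fa} give smooth minimizers and a locally Lipschitz value function. A comparison theorem for Lipschitz solutions from \cite{B} is then applied, and the smoothing is removed by a stability argument.
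\item For $m=1$ and continuous coercive Hamiltonians, Ni, Wang and Yan \cite{NWY} prove the existence and Lipschitz regularity of minimizers and uniform Lipschitz bounds for the Picard iterates. They then approximate the Hamiltonian and the data. Ishii, Wang, Wang and Yan \cite{IWWY} allow lower semicontinuous data, again for $m=1$, and obtain the formula as a limit of the one for Lipschitz solutions.
\item Mitake and Ni \cite{MN} treat systems with Lipschitz data. They prove Lipschitz bounds by Perron's method and take the scalar formula from the standard theory.
\end{itemize}

Our point is that this passage can be omitted. We compare the two semicontinuous envelopes of the value function with each other. One is a subsolution and the other a supersolution, directly from the definition of an infimum (Lemma \ref{env}). A single comparison lemma (Lemma \ref{comp}) then gives at once the continuity of the value function, its solution property and uniqueness. Apart from calculus and the biconjugation of convex functions, no outside result is used.

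\begin{remark}
The tools are classical, and only their arrangement is claimed here. Doubling the variables is due to Crandall and Lions \cite{CL}. Regularizing in time first, so that coercivity bounds the spatial gradient, is a known device; it appears as an inf-convolution in \cite[Section 2]{IWWY}. Deducing continuity from a comparison of envelopes is the method of Ishii \cite{I} and of Barles and Perthame \cite{BP}. Step 3 of Lemma \ref{env} adapts the bump argument of \cite{I}, and the weighted norm in Section \ref{fix} is Bielecki's \cite{Bi}. Siconolfi \cite[Appendix B]{S} shows by a different argument that the value function of a continuous time-dependent problem is a continuous solution, without proving uniqueness.
\end{remark}

The second result of \cite{JWY} is a regularizing effect, which also has a short proof. We use the following condition.
\begin{itemize}
\item[\bf (H*)] There is $r>1$ such that for each $U>0$ some $A\ge1$ satisfies, for all $i,x,y,p$ and $\|\bu\|\le U$,
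\begin{gather*}
A^{-1}|p|^r-A\le H_i(x,p,\bu)\le A(1+|p|^r),\\
|H_i(x,p,\bu)-H_i(y,p,\bu)|\le A(1+|p|^r)|x-y|.
\end{gather*}
\end{itemize}

\begin{theorem}\label{reg}
Assume (H1)-(H3) and (H*). The solution of \eqref{HJs} is locally Lipschitz on $M\times(0,\infty)$. For every $T>0$ there is a constant $C_T$, depending on $\varphi$, such that
\begin{equation}\label{rate}
\|\bu(x,t)-\bu(y,t)\|\le C_T\,t^{-1/r}|x-y|,\qquad x,y\in M,\quad 0<t\le T.
\end{equation}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.2]{JWY}. There $H_i=h_i(x,p)+P_i(x,\bu)$ is $C^2$ and $h_i$ obeys the bounds in (H*). Writing $H_i=h_i(x,p)-h_i(x,0)+H_i(x,0,\bu)$ shows that $H_i$ obeys them too. The continuous Lipschitz bound of that theorem can be taken to be $c(t)t^{-1/r}$, where $c$ is continuous on $[0,\infty)$ and $c\ge C_k$ on $[k-1,k]$ for $k=1,2,\dots$
\end{remark}

Section 2 fixes the setting, and Section 3 proves Theorem \ref{main}. The last two sections are not needed for that proof. Section 4 proves Theorem \ref{reg}, and Section 5 weakens superlinearity to coercivity in Theorem \ref{main}.

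\section{Preliminaries}

\subsection{Notations}
We put $Q=M\times[0,\infty)$ and identify $TM$ and $T^*M$ with $M\times\R^n$. The maximum norm on $\R^m$ is $\|\cdot\|$, and $|\cdot|$ stands for the Euclidean norm and for the flat distance. For nearby $x,y\in M$, the vector $x-y$ is the shortest one leading from $y$ to $x$. All curves are absolutely continuous. For a locally bounded $V:Q\to\R$, we write $V^*$ for the least upper semicontinuous majorant and $V_*$ for the greatest lower semicontinuous minorant.

\subsection{Assumptions}\label{ass}
Each $H_i:T^*M\times\R^m\to\R$ is continuous and satisfies:
\begin{itemize}
\item[\bf (H1)] $p\mapsto H_i(x,p,\bu)$ is convex;
\item[\bf (H2)] $H_i(x,p,\bu)/|p|\to\infty$ as $|p|\to\infty$, for each $(x,\bu)$;
\item[\bf (H3)] $|H_i(x,p,\bu)-H_i(x,p,\bv)|\le\Theta\|\bu-\bv\|$ for a constant $\Theta>0$.
\end{itemize}
The convex dual is $L_i(x,q,\bu)=\sup_p\{\langle p,q\rangle-H_i(x,p,\bu)\}$. By (H1),
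\begin{equation}\label{dual}
H_i(x,p,\bu)=\sup_q\{\langle p,q\rangle-L_i(x,q,\bu)\}.
\end{equation}
For all $K,U>0$ there is $C$ such that
\begin{equation}\label{growth}
H_i(x,p,\bu)\ge K|p|-C,\qquad L_i(x,q,\bu)\ge K|q|-C\qquad\text{if }\|\bu\|\le U.
\end{equation}
Indeed, given $(x,\bu)$, choose $R$ with $H_i(x,p,\bu)-H_i(x,0,\bu)>KR$ on $\{|p|=R\}$. This persists near $(x,\bu)$, where convexity along rays gives $H_i(x,p,\bu)-H_i(x,0,\bu)\ge K|p|$ for $|p|\ge R$. Compactness yields the first bound. For the second, restrict the supremum defining $L_i$ to $|p|=K$.

By the first bound, that supremum can locally be taken over a fixed ball. Hence $L_i$ is finite and continuous. By (H3), it is $\Theta$-Lipschitz in $\bu$.

\subsection{Definition of viscosity solution}
Consider a scalar equation
\begin{equation}\label{HJe}
\partial_tu+h(x,\partial_xu,t)=0\qquad\text{in }M\times(0,\infty).
\end{equation}

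\begin{definition}\label{vis}
An upper semicontinuous $v:Q\to\R$ is a \emph{subsolution} of \eqref{HJe} if $\partial_t\phi+h(x,\partial_x\phi,t)\le0$ at each point $(x,t)$, $t>0$, where $v-\phi$ has a local maximum and $\phi$ is $C^1$ near that point. A lower semicontinuous $w:Q\to\R$ is a \emph{supersolution} if the reverse inequality holds at local minima of $w-\phi$. A \emph{solution} is both.

A function $\bu\in C(Q,\R^m)$ is a \emph{viscosity solution} of \eqref{HJs} if $\bu(\cdot,0)=\varphi$ and each $u_i$ solves \eqref{HJe} with $h(x,p,t)=H_i(x,p,\bu(x,t))$.
\end{definition}

This is the notion of solution used in \cite{JWY}.

\section{Representation of the viscosity solution}

\subsection{Scalar equations with frozen coupling}
Fix an index $i$ and any $\bar\bu\in C(Q,\R^m)$. Set
\[
h(x,p,t)=H_i(x,p,\bar\bu(x,t)),\qquad l(x,q,t)=L_i(x,q,\bar\bu(x,t)),
\]
and
\begin{equation}\label{value}
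V(x,t)=\inf_{\gamma(t)=x}\bigg\{\varphi_i(\gamma(0))+\int_0^tl(\gamma(s),\dot\gamma(s),s)\,ds\bigg\}.
\end{equation}
We call the expression in braces the \emph{cost} of $\gamma$. By \eqref{growth} it is well defined in $(-\infty,+\infty]$.

\begin{lemma}\label{comp}
Let $v$ be a subsolution and $w$ a supersolution of \eqref{HJe}. If $v\le w$ at $t=0$, then $v\le w$ on $Q$.
\end{lemma}

\begin{proof}
Suppose that $(v-w)(x_0,t_0)>0$. Fix $T>t_0$ and $\eta>0$ with
\[
\sigma:=(v-w)(x_0,t_0)-\frac{2\eta}{T-t_0}>0.
\]
For $\eps,\delta>0$, the upper semicontinuous function
\[
v(x,t)-w(y,s)-\frac{|x-y|^2}{2\eps}-\frac{|t-s|^2}{2\delta}-\frac{\eta}{T-t}-\frac{\eta}{T-s}
\]
attains its maximum over $(M\times[0,T))^2$ at some point $(x,t,y,s)$. The maximum is at least $\sigma$. With $D=\max_{M\times[0,T]}v-\min_{M\times[0,T]}w$, we get
\[
v(x,t)-w(y,s)\ge\sigma,\qquad |x-y|^2\le2D\eps,\qquad |t-s|^2\le2D\delta.
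\]
Hence $t,s>0$ whenever $\eps$ and $\delta$ are below some threshold. Otherwise a sequence of maximum points would tend to some $(\hat x,0,\hat x,0)$, and semicontinuity would give $(v-w)(\hat x,0)\ge\sigma$.

Fix $\delta$ below the threshold and so small that, for every $\eps$,
\begin{equation}\label{time}
\Theta\|\bar\bu(y,s)-\bar\bu(y,t)\|\le\eta/T^2.
\end{equation}
This is possible because $\bar\bu$ is uniformly continuous on $M\times[0,T]$. For small $\eps$ and $p=(x-y)/\eps$, Definition \ref{vis} gives
\[
\frac{t-s}{\delta}+\frac{\eta}{T^2}+h(x,p,t)\le0\le\frac{t-s}{\delta}-\frac{\eta}{T^2}+h(y,p,s).
\]
The left inequality implies $h(x,p,t)\le T/\delta$. By \eqref{growth}, $p$ therefore stays bounded as $\eps\to0$. The two inequalities, together with (H3) and \eqref{time}, give
\[
\eta/T^2\le h(y,p,t)-h(x,p,t).
\]
Since $h$ is uniformly continuous on compact sets, the right side tends to $0$ with $\eps$. This is a contradiction.
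\end{proof}

\begin{lemma}\label{env}
The function $V$ is locally bounded, and $V^*=V_*=\varphi_i$ at $t=0$. Moreover, $V^*$ is a subsolution and $V_*$ is a supersolution of \eqref{HJe}.
\end{lemma}

\begin{proof}
\emph{Step 1: initial values.} Given $\eps,T>0$, choose $K$ such that $\varphi_i(y)\ge\varphi_i(x)-\eps-K|x-y|$ for all $x,y\in M$. Using $l\ge K|q|-C$ on the left and the constant curve on the right, we find $C=C(\eps,T)$ with
\[
\varphi_i(x)-\eps-Ct\le V(x,t)\le\varphi_i(x)+Ct,\qquad 0\le t\le T.
\]
This proves the first sentence of the lemma.

\smallskip
\emph{Step 2: subsolution.} Let $q\in\R^n$ and $0<\tau<t$. Prolonging curves by a segment of velocity $q$ shows that
\begin{equation}\label{segment}
V(x,t)\le V(x-\tau q,t-\tau)+\int_0^\tau l(x-sq,q,t-s)\,ds.
\end{equation}
The integral is continuous in $(x,t)$, so \eqref{segment} also holds with $V^*$ in place of $V$. If $V^*-\phi$ has a local maximum at $(x,t)$, it then holds at that point with $\phi$ in place of $V$, for small $\tau$. Dividing by $\tau$ and letting $\tau\to0$, we obtain
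\[
\partial_t\phi(x,t)+\langle\partial_x\phi(x,t),q\rangle-l(x,q,t)\le0.
\]
Now take the supremum over $q$ and use \eqref{dual}.

\smallskip
\emph{Step 3: supersolution.} Let $V_*-\phi$ have a local minimum, which we may take to be $0$, at $z_0\in M\times(0,\infty)$. Suppose that $\partial_t\phi+h(x,\partial_x\phi,t)<0$ at $z_0$. Put $\psi(z)=\phi(z)-|z-z_0|^2$. For a closed ball $B\subset M\times(0,\infty)$ with center $z_0$ and small radius $\rho>0$, we have
\[
\partial_t\psi+h(x,\partial_x\psi,t)\le0\ \text{ in }B,\qquad V\ge\psi+\rho^2\ \text{ on }\partial B.
\]
Let $(x,t)\in B$ and let $\gamma:[0,t]\to M$ end at $x$. The graph of $\gamma$ starts outside $B$. So there is a time $a$ such that $(\gamma(a),a)\in\partial B$ and the graph stays in $B$ during $[a,t]$. Almost everywhere on this interval,
\[
l(\gamma,\dot\gamma,s)\ge\langle\partial_x\psi,\dot\gamma\rangle-h(\gamma,\partial_x\psi,s)\ge\frac{d}{ds}\psi(\gamma(s),s).
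\]
The cost of $\gamma$ is therefore at least
\[
V(\gamma(a),a)+\psi(x,t)-\psi(\gamma(a),a)\ge\psi(x,t)+\rho^2.
\]
Thus $V\ge\psi+\rho^2$ on all of $B$. This gives $V_*(z_0)\ge\phi(z_0)+\rho^2$, a contradiction.
\end{proof}

\begin{proposition}\label{scalar}
The function $V$ is continuous, and it is the only solution of \eqref{HJe} that equals $\varphi_i$ at $t=0$.
\end{proposition}

\begin{proof}
The two lemmas give $V^*\le V_*$. Hence $V=V^*=V_*$ is a continuous solution. Uniqueness is Lemma \ref{comp} again.
\end{proof}

\subsection{The fixed point}\label{fix}

\begin{proof}[Proof of Theorem \ref{main}]
For $\bu\in C(Q,\R^m)$, let $\A[\bu]_i$ be the right side of \eqref{formula}. By Proposition \ref{scalar} with $\bar\bu=\bu$, the operator $\A$ maps $C(Q,\R^m)$ into itself, and
\[
\bu\text{ is a viscosity solution of \eqref{HJs}}\quad\Longleftrightarrow\quad\bu=\A[\bu].
\]
It remains to show that $\A$ has exactly one fixed point. Put
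\[
N_T(\bu)=\max_{M\times[0,T]}e^{-2\Theta t}\|\bu(x,t)\|.
\]
Since $L_i$ is $\Theta$-Lipschitz in $\bu$, comparing costs curve by curve gives, for $t\le T$,
\[
\|\A[\bu](x,t)-\A[\bv](x,t)\|\le\Theta\int_0^te^{2\Theta s}N_T(\bu-\bv)\,ds\le\tfrac12e^{2\Theta t}N_T(\bu-\bv).
\]
So $N_T(\A[\bu]-\A[\bv])\le\frac12N_T(\bu-\bv)$ for every $T$. Consequently the iterates $\A^k[0]$ converge locally uniformly to a fixed point, and any two fixed points coincide.
\end{proof}

\section{Regularizing effect}

The variation of curves used below is taken from \cite[Section 5]{JWY}. There it serves to construct a set of Lipschitz functions that is invariant under $\A$ for a short time. We apply it directly to the solution.

\begin{proof}[Proof of Theorem \ref{reg}]
Fix $T>0$. Let $U=\max_{M\times[0,T]}\|\bu\|$, take $A$ from (H*), and put $r^*=r/(r-1)$. The letter $C$ denotes positive constants depending only on $T,U,A,r,\Theta$.

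Let $\|\ba\|\le U$. The upper bound in (H*) gives
\begin{equation}\label{lower}
L_i(x,q,\ba)\ge C^{-1}|q|^{r^*}-C.
\end{equation}
Let $p$ attain the supremum defining $L_i(x',q',\ba)$. Then
\[
-A\le L_i(x',q',\ba)\le|p||q'|-A^{-1}|p|^r+A,
\]
so $|p|\le C(1+|q'|)^{r^*-1}$. Using this $p$ as a competitor for $L_i(x,q,\ba)$, we find for $|q'-q|\le1$ that
\begin{equation}\label{Llip}
\begin{split}
L_i(x',q',\ba)-L_i(x,q,\ba)\le{}&C(1+|q|)^{r^*-1}|q'-q|\\
&+C(1+|q|)^{r^*}|x'-x|.
\end{split}
\end{equation}

\emph{Regularity in $x$.} Fix $b\in\R^n$ with $|b|\le1$. The continuous function
\[
k(t)=\max_{x\in M}\|\bu(x+tb,t)-\bu(x,t)\|
\]
does not change when $b$ is replaced by $-b$. Let $t\le T$ and $0<\eps\le1$, and let $\gamma$ come within $\eps$ of the infimum in \eqref{formula}. By \eqref{lower} and H\"older's inequality,
\[
\int_0^t(1+|\dot\gamma|)^{r^*}ds\le C,\qquad\int_0^t(1+|\dot\gamma|)^{r^*-1}ds\le Ct^{1/r^*}.
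\]
The curve $s\mapsto\gamma(s)+sb$ starts at $\gamma(0)$ and ends at $x+tb$. By \eqref{Llip} and the Lipschitz dependence of $L_i$ on $\bu$,
\[
u_i(x+tb,t)-u_i(x,t)\le\eps+C|b|(t^{1/r^*}+t)+\Theta\int_0^tk(s)\,ds.
\]
Let $\eps\to0$, and use this for all $i$, all $x$ and both signs of $b$. We obtain
\[
k(t)\le C|b|t^{1/r^*}+\Theta\int_0^tk(s)\,ds.
\]
Gronwall's inequality gives $k(t)\le C|b|t^{1/r^*}$. Taking $b=(y-x)/t$ proves \eqref{rate} when $|x-y|\le t$. The general case follows by subdividing a shortest segment from $x$ to $y$.

\emph{Regularity in $t$.} Let $0<t_0\le t<t'\le T$. Inequality \eqref{segment} with $q=0$ gives $u_i(x,t')\le u_i(x,t)+C(t'-t)$. For the other direction, put $K=C_Tt_0^{-1/r}$ and use \eqref{growth} to choose $C'$ with $L_i\ge K|q|-C'$. By \eqref{formula} and \eqref{rate}, every curve $\gamma$ with $\gamma(t')=x$ costs at least
\[
u_i(\gamma(t),t)+K|x-\gamma(t)|-C'(t'-t)\ge u_i(x,t)-C'(t'-t).
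\]
Hence $u_i(x,t')\ge u_i(x,t)-C'(t'-t)$, and $\bu$ is Lipschitz on $M\times[t_0,T]$.
\end{proof}

\section{Further results}

The proof in Section 3 also covers coercive Hamiltonians, for which $L_i$ may take the value $+\infty$. On the torus, this extends the representation formula of \cite{NWY} to systems.

\begin{proposition}
Theorem \ref{main} remains true if (H2) is replaced by the condition that $H_i(x,p,\bu)\to\infty$ as $|p|\to\infty$, for each $(x,\bu)$.
\end{proposition}

\begin{proof}
The argument along rays in Section \ref{ass} shows the following. If a continuous function is convex in $p$ and coercive in $p$ at one value of the other variables, then it is at least $c|p|-C$, for some $c>0$, at all nearby values. So the first bound in \eqref{growth} holds for some $K>0$, which is all that Lemma \ref{comp} needs.

The function $L_i$ is lower semicontinuous, and $L_i(x,0,\bu)$ is locally bounded. Formula \eqref{dual}, the second bound in \eqref{growth} and the inequality $L_i(x,q,\bu)\le L_i(x,q,\bv)+\Theta\|\bu-\bv\|$ remain valid. Thus only Step 2 of Lemma \ref{env} has to be adjusted.

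Let $V^*-\phi$ have a local maximum at $(x,t)$, $t>0$. Take $q$ with $l(x,q,t)<\infty$, and let $0<\lambda<1$. Then
\[
h(x,p,t)-\lambda\langle p,q\rangle\ge(1-\lambda)h(x,p,t)-\lambda l(x,q,t),
\]
so the left side is coercive in $p$. By the first paragraph, $l(\cdot,\lambda q,\cdot)$ is finite and continuous near $(x,t)$. Step 2 therefore applies to the velocity $\lambda q$ for small $\tau$. It gives, at $(x,t)$,
\[
\partial_t\phi+\lambda\langle\partial_x\phi,q\rangle\le l(x,\lambda q,t)\le\lambda l(x,q,t)+(1-\lambda)l(x,0,t).
\]
Let $\lambda\to1$ and take the supremum over $q$.
\end{proof}

\end{document}
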